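# Random Transverse Field Ising Model in dimension $d\ge 2$: exact bound and Infinite Disorder scaling for the non-linear transfer approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-linear transfer approach to the surface magnetization $m_L$ of the Random Transverse Field Ising Model [C. Monthus and T. Garel, arXiv:1111.3468] was introduced as an uncontrolled approximation, and its Infinite Disorder scaling was observed numerically. We prove that it is a lower bound on the true quantum magnetization in every dimension. Its critical coupling is the zero of the Directed Polymer free energy, and for $d\ge2$ it lies strictly inside the ordered phase of the quantum model. In $d=2$ with Gamma-distributed fields, we prove that $-L^{-1/3}\ln m_L$ converges at criticality to a positive random variable, which we identify, and that $\nu_{typ}=1$, $\nu_{av}=3/2$, $\kappa=1/2$. All moments of $m_L$ are of the same order, between $L^{-4/3}$ and $L^{-2/3}$. In $d=3$ and for other distributions, we derive the corresponding exponents from the sole assumption of droplet scaling for the linear polymer.

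## I. Introduction

The quantum Ising model

$$H=-\sum_{\langle i,j\rangle}J_{ij}\sigma^z_i\sigma^z_j-\sum_i h_i\sigma^x_i \tag{1}$$

with random parameters has a zero-temperature transition that is understood in detail in $d=1$, where an Infinite Disorder fixed point controls it [1]. For $d>1$ the evidence for such a fixed point is numerical [2,3].

Monthus and Garel [4] proposed to compute the surface magnetization column by column with the 'Cavity-Mean-Field' formula of Refs. [5,6]. The linearized recursion is a Directed Polymer [7]. Their simulations gave $\ln m_L\simeq-L^{\omega_c}V$ at criticality, with $V$ random and $\omega_c$ close to the droplet exponent of the polymer. They also gave $\overline{m_L^k}\sim L^{-x_s}$ for the first three moments, with $x_s\simeq1.2$ in $d=2$. The relation of the recursion to Eq. (1) was left open, as was the reason for its exactness in $d=1$.

Similar behavior is known for KPZ interfaces bounded by a wall. There, scaling arguments relate the correlation length exponents to the KPZ exponents and bound the order parameter exponent below by one [8]. Simulations give $1.184(10)$ for the analog of $x_s$ in $d=2$ [9]. We know of no proof of these statements, and of no earlier upper bound on $x_s$.

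In this paper we obtain rigorous results on both the status of the recursion and its critical behavior. Section II shows that the recursion bounds the quantum magnetization. Section III gives the phase diagram in any dimension. Section IV derives Infinite Disorder scaling from one hypothesis on the linear polymer. Section V verifies this hypothesis for Gamma fields in $d=2$ and finds the limit distribution. Section VI lists what remains open.

An overline denotes the disorder average, and $\|X\|=(\overline{X^2})^{1/2}$. The positive constants $c,C$ may change from line to line. They depend only on $d$, on the law of $h$, and on the order of the moment considered. We write $A\asymp B$ for $cB\le A\le CB$.

## II. Non-linear transfer approach as a bound on the surface magnetization

### A. The 'Cavity-Mean-Field' formula is an inequality

Consider Eq. (1) on any finite graph, with $J_{ij}\ge0$ and $h_i>0$. Add a term $-\sum_ib_i\sigma_i^z$ with $b_i\ge0$, which represents couplings to frozen spins. By the Perron–Frobenius theorem, the ground state is unique and positive in the $\sigma^z$ basis. Let $M_i=\langle\sigma^z_i\rangle$, and let $M_j^{(i)}$ be the magnetization of $j$ when spin $i$ is removed.

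**Theorem 1.** With $f(s)=s/\sqrt{1+s^2}$,

$$M_i\ \ge\ f(B_i/h_i),\qquad B_i=b_i+\sum_jJ_{ij}M_j^{(i)} . \tag{2}$$

*Proof.* For two independent copies $S,S'$ of a classical Ising ferromagnet in non-negative fields, Ginibre's inequality [10] gives $\langle(S_1-S_1')(S_2+S_2')(S_3-S_3')\rangle\ge0$. Expanding,

$$\langle S_1S_2S_3\rangle-\langle S_1\rangle\langle S_2S_3\rangle\ \ge\ \langle S_1S_2\rangle\langle S_3\rangle-\langle S_1S_3\rangle\langle S_2\rangle . \tag{3}$$

The Trotter representation of the ground state, with free boundaries in imaginary time, is a limit of such ferromagnets. We apply Eq. (3) to spin $i$ at the times $0,\ t,\ t+\delta$.

Drop the index $i$, set the ground state energy to zero, and let $A(t)=\langle\sigma^ze^{-tH}\sigma^z\rangle$. Then

$$\langle\sigma^ze^{-tH}\sigma^ze^{-\delta H}\sigma^z\rangle-MA(\delta)\ \ge\ M\,[A(t)-A(t+\delta)] .$$

Both sides vanish at $\delta=0$. Since $\sigma^zH\sigma^z=H+2h\sigma^x$, the first order in $\delta$ gives

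$$-2h\,\big\langle\sigma^ze^{-tH}(\sigma^x-\langle\sigma^x\rangle)\big\rangle\ \ge\ -MA'(t).$$

Integrate over $t>0$. By first-order perturbation theory, the left side becomes $-h\,\partial_hM$. With $A(0)=1$ and $A(\infty)=M^2$, we obtain

$$-h\,\partial_hM\ \ge\ M(1-M^2). \tag{4}$$

Equivalently, $hM/\sqrt{1-M^2}$ is non-increasing in $h$.

It remains to find its limit at large $h$. The identity $\langle[H,\sigma_i^y]\rangle=0$ reads

$$hM=\Big\langle\sigma_i^x\Big(b_i+\sum_jJ_{ij}\sigma_j^z\Big)\Big\rangle .$$

As $h\to\infty$, the ground state tends to the product of $|\sigma_i^x=1\rangle$ and the ground state without $i$. Hence $hM\to B_i$ and $M\to0$. Therefore $hM/\sqrt{1-M^2}\ge B_i$ for all $h$, which is Eq. (2). ∎

In particular, the recursion of Refs. [5,6] on the Cayley tree is a lower bound for every realization of the disorder.

### B. Equality in $d=1$

Let $i$ be the free end of a chain whose other end is frozen. The Trotter lattice is then planar, with $S_1,S_2,S_3$ and the frozen spin in this order on its boundary. Boundary correlations of planar Ising models are Pfaffians [11], and for four spins this says that Eq. (3) is an equality. Every later step is then an equality too. This explains the exactness in $d=1$ noticed in Ref. [6].

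### C. Non-linear transfer in finite dimension

#### 1. Description

Let $D=d-1$. Sites are $u=(x,y)$ with $y\in(\mathbb Z+x/2)^D$. We write $u'\prec u$ for the $2^D$ neighbors of $u$ in column $x-1$, whose transverse coordinates differ from those of $u$ by $\pm\frac12$.

As in Ref. [4], all couplings equal $J$ and the fields are independent and identically distributed. We assume $\overline{h^{\pm q}}<\infty$ for some $q\in(0,1]$, which includes the log-normal law. With $w_u=J/h_u$, the recursion is

$$m(u)=f(s(u)),\qquad s(u)=w_u\sum_{u'\prec u}m(u'),\qquad m=1\ \text{ on column }0. \tag{5}$$

Let $m_L$ be its value at a site of column $L$, and let $F_L=-\overline{\ln m_L}$. We take the columns infinite; the periodic geometry of Ref. [4] gives the same law for $m_L$.

The map is increasing and $m\le1$. So $m_L$ increases with $J$, and it decreases when the frozen column is moved back. Its law thus decreases with $L$ to a limit $m_\infty$.

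Let $M(u)$ be the true magnetization of $u$ in the slab that ends at the column of $u$, with column $0$ frozen. It is defined as the increasing limit over finite widths. By Griffiths' inequality, removing spins lowers magnetizations, and the law of $M_L$ decreases with $L$. Theorem 1 then gives $M(u)\ge f(w_u\sum_{u'\prec u}M(u'))$, and by induction

$$M(u)\ \ge\ m(u)\qquad\text{for every site and every sample.} \tag{6}$$

#### 2. Linearized transfer

Let $Z(u,v)$ be the sum, over directed paths from $v$ to $u$, of the product of the weights $w$, with $w_v$ omitted and $Z(v,v)=1$. We shall use

- $Z_n=\sum_vZ(u,v)$ and $\hat Z_n=\sum_uZ(u,v)$, the sums being over $x_u-x_v=n$;
- $z_n=Z(v+(n,0),v)$, for even $n$;
- $\Lambda_n(v)=\max\{Z(u,v):0\le x_u-x_v\le n\}\ge1$.

By reflection, $Z_{n+1}$ has the law of $2^Dw\hat Z_n$.

Jensen's inequality over the intermediate point shows that $\overline{\ln Z_n}$ is superadditive. It is at most $Cn$ because $\overline{Z_n^q}\le C^n$. We can therefore define $J_c$ by

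$$\lim_{n\to\infty}\frac{\overline{\ln Z_n}}{n}=\ln\frac{J}{J_c}\equiv\epsilon,\qquad\text{and then}\qquad\overline{\ln Z_n}\le\epsilon n. \tag{7}$$

#### 3. Three inequalities

The first inequality exploits the linearity of $f^{-2}$ in $s^{-2}$. On trees, Pemantle and Peres [12] used this structure to relate concave recursions to capacities.

**Lemma 1.** If $x_u-x_v=n$, then

$$m(u)\ \ge\ \frac{Z(u,v)}{\sqrt{n\Lambda_n(v)^2+m(v)^{-2}}}. \tag{8}$$

*Proof.* Let $A_t=t\Lambda_n(v)^2+m(v)^{-2}$. We show by induction that $m\ge Z(\cdot,v)/\sqrt{A_t}$ at distance $t$ from $v$. This is clear for $t=0$. If it holds at $t-1$, then at distance $t$ we have $s\ge Z/\sqrt{A_{t-1}}$. Hence $m^{-2}\le1+A_{t-1}/Z^2\le A_t/Z^2$. ∎

This proof uses only $m\ge f(s)$. So Eq. (8) remains true when $Z$ and $\Lambda_n$ are evaluated at a smaller coupling.

With $X=\ln Z(u,v)$ and $\rho=\ln[\sqrt n\,\Lambda_n(v)/Z(u,v)]\ge0$, Eq. (8) takes the form

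$$m(u)^{-2}\le e^{2\rho}+e^{-2X}m(v)^{-2}. \tag{9}$$

**Lemma 2.** Suppose that Eq. (9) holds, where $v$, $X$ and $\rho\ge0$ are determined in a translation-invariant way by the fields of the $n$ columns after $v$. If $\mu=\overline X>0$, then for all $L$

$$F_L\le\overline\rho+\frac{2\,(\overline{\rho^2}+\operatorname{Var}X)}{\mu}+\frac12\ln\Big(1+\frac1\mu\Big). \tag{10}$$

*Proof.* By monotonicity we may take $L$ to be a multiple of $n$. Iterating Eq. (9) gives $m_L^{-2}\le\sum_{j\ge0}e^{2\rho_{j+1}-2S_j}$, where $S_j=X_1+\dots+X_j$ and the pairs $(\rho_j,X_j)$ are independent and identically distributed. Hence

$$-\ln m_L\le\sup_j\Big(\rho_{j+1}-\frac{j\mu}4\Big)+\sup_j\Big(\frac{3j\mu}4-S_j\Big)+\frac12\ln\sum_{j\ge0}e^{-j\mu}.$$

The first supremum has mean at most $\sum_{j\ge0}\overline{(\rho-j\mu/4)_+}\le\overline\rho+2\overline{\rho^2}/\mu$. For the second we use Kingman's bound [13]: the mean maximum of a random walk with negative drift is at most the variance of a step divided by twice the absolute drift. This gives $2\operatorname{Var}X/\mu$. ∎

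The third inequality says that each approach to saturation costs free energy.

**Lemma 3.** For $r>0$ and even $n\le L$,

$$\lfloor L/n\rfloor\;r\;\mathrm{Prob}(z_n\ge e^{2r})\;\mathrm{Prob}(m_L\ge e^{-r})\ \le\ \epsilon L+F_L. \tag{11}$$

Moreover, $L\,\overline{m_L^3}\le3(\epsilon L+F_L)$.

*Proof.* Fix a site $o$ in column $L$ and set

$$\Phi_x=\overline{\ln\sum_{x_v=x}Z(o,v)\,m(v)} .$$

Then $\Phi_0\le\epsilon L$ and $\Phi_L=-F_L$.

On column $x+n$, let $\tilde m(u)=\sum_{x_v=x}Z(u,v)m(v)\ge m(u)$. Let $P(u)$ be the probability distribution on this column proportional to $Z(o,u)$. It depends only on later columns, so it is independent of $(m,\tilde m)$. We use in turn $m\le1$, the concavity of the logarithm, and translation invariance:

$$\Phi_x-\Phi_{x+n}=\overline{\ln\Big(1+\frac{\sum P(\tilde m-m)}{\sum Pm}\Big)}\ \ge\ \overline{\sum P\ln(1+\tilde m-m)}=\overline{\ln(1+\tilde m-m)}\ \ge0 .$$

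Now $1+\tilde m-m\ge\max(1,\tilde m)$ and $\tilde m(u)\ge z_n\,m(v)$ for $v=u-(n,0)$. The two factors are independent, and $m(v)$ is larger in law than $m_L$. Summing over consecutive blocks gives Eq. (11).

For blocks of one column, $\tilde m=m/\sqrt{1-m^2}$, so that $\ln(1+\tilde m-m)\ge m^3/3$. This gives the second claim. ∎

## III. Phase diagram in any dimension

**Theorem 2.**

(a) For $J<J_c$, $F_L/L\to\ln(J_c/J)$. Thus $\xi_{typ}=1/\ln(J_c/J)$ and $\nu_{typ}=1$.

(b) For $J>J_c$, $F_\infty<\infty$.

(c) For $J\ge J_c$, $\overline{m_\infty^3}\le3\ln(J/J_c)$, so the transition is continuous.

(d) If $d\ge2$, there is $\eta>0$ such that $-\overline{\ln M_L}$ is bounded in $L$ for all $J>J_ce^{-\eta}$.

### A. Disordered phase

Since $m_L\le Z_L$, Eq. (7) gives $F_L\ge|\epsilon|L$. For $\lambda\le1$, concavity gives $f(\lambda s)\ge\lambda f(s)$, and by induction

$$m_L(\lambda J)\ge\lambda^Lm_L(J). \tag{12}$$

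So $F_L(\epsilon)\le(\epsilon'-\epsilon)L+F_\infty(\epsilon')$ for every $\epsilon'>0$. Part (b), proved next, then gives (a).

### B. Ordered phase

Choose $v$ to maximize $Z(u,v)$ at distance $n$. Then $\overline X\ge\overline{\ln Z_n}-D\ln(n+1)$, which is positive for large $n$. Lemma 2 gives (b).

### C. Critical point

For $\epsilon>0$, let $L\to\infty$ in the second claim of Lemma 3. This gives $\overline{m_\infty^3}\le3\epsilon$. Monotonicity in $J$ extends the bound to $\epsilon=0$, which proves (c).

### D. Comparison with the quantum model

Theorem 1 also allows paths that step backwards. Let $\mathcal P$ be a finite family of self-avoiding paths from $u$ to $v$, of at most $T$ steps. We require all their sites other than $v$ to lie in the columns $x_v<x\le x_u$.

For an initial segment $\gamma$ of such a path, let $M_\gamma$ be the magnetization of its last site $i$ when its other sites are removed. Let $Z_\gamma$ be the total weight of its completions in $\mathcal P$, with $w_i$ included and $w_v$ omitted. Summing over the one-step extensions $\gamma'$ of $\gamma$, we have

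$$M_\gamma\ge f\Big(w_i\sum_{\gamma'}M_{\gamma'}\Big),\qquad Z_\gamma=w_i\sum_{\gamma'}Z_{\gamma'} .$$

For a complete path, $Z_\gamma=1$ and $M_\gamma\ge M(v)$ by Griffiths' inequality. The induction of Lemma 1 therefore gives Eq. (9) for $M$, with $e^X=Z_{\mathcal P}$ the total weight of $\mathcal P$ and $e^\rho=\sqrt T\max_\gamma Z_\gamma/Z_{\mathcal P}$. Lemma 2 applies to $M$, and it suffices to find a family with $\overline X>0$.

Take $J=J_c$ and $n=3N$, choose $v$ as in Section III.B, and group the columns by three. Each group is crossed from some site $u'$ to one of the $4^D$ sites $u''$ that directed paths can reach. We allow these directed paths and one additional five-step detour. Relative to $u'$, the column and first transverse coordinate of the detour are

$$(0,0),\ \ (-1,\pm\tfrac12),\ \ (0,\pm1),\ \ (-1,\pm\tfrac32),\ \ (-2,\pm1),\ \ (-3,\pm\tfrac12)\text{ or }(-3,\pm\tfrac32),$$

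where the sign is that of the displacement to $u''$. In the other directions, the first two steps cancel and the last three follow a fixed directed path. All concatenations are self-avoiding and distinct.

Let $\chi(u')>0$ be the minimum over $u''$ of the weight of the detour divided by $Z(u',u'')$. Then

$$Z_{\mathcal P}\ \ge\ Z(u,v)\,\min\prod_{j=0}^{N-1}\big(1+\chi(u_j)\big),$$

where the minimum is over at most $4^{DN}$ sequences $(u_j)$ of entry points. Along a given sequence, the $\chi(u_j)$ are independent and identically distributed.

Choose $p$ so large that $4^D\,\overline{(1+\chi)^{-p}}\le e^{-1}$. Bounding a maximum by a sum, we get $\overline{\max\prod_j(1+\chi(u_j))^{-p}}\le e^{-N}$. Jensen's inequality then yields

$$\overline X\ \ge\ \overline{\ln Z_n}-D\ln(n+1)+N/p .$$

At $J_c$ we have $\overline{\ln Z_n}=o(n)$, so this is positive for large $N$. Multiplying $J$ by $e^{-\eta}$ lowers $X$ by at most $5N\eta$. Hence $\overline X$ stays positive for small $\eta$, which proves (d). ∎

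## IV. Infinite Disorder scaling from the droplet exponent

We express droplet scaling of the linear polymer, $\ln Z=\epsilon n+O(n^\omega)$, in the following form.

**Hypothesis (H).** There are $\omega\in(0,1)$ and $c_0,C_0>0$ such that, at $J=J_c$,

$$\|\ln\hat Z_n\|\le C_0n^\omega,\qquad\|\ln z_n\|\le C_0n^\omega,\qquad\mathrm{Prob}(\ln z_n\ge c_0n^\omega)\ge c_0 ,$$

where the last bound is required for large even $n$ only.

For $\epsilon\ge0$ and $L\le\infty$, define

$$\xi=\epsilon^{-1/(1-\omega)},\qquad\ell=\min(L,\xi).$$

**Theorem 3.** Assume (H). For $0\le\epsilon\le1$ and $\ell$ large enough:

(a) $F_L\asymp\ell^\omega$.

(b) $\mathrm{Prob}(m_L\ge e^{-r})\le C\,(r/\ell^\omega)^{(1-\omega)/\omega}$ for all $r\ge1$.

(c) At $J=J_c$, the standard deviation of $\ln m_L$ satisfies $\Delta_L\asymp L^\omega$.

(d) For all $k>0$, $\overline{m_L^k}\asymp\overline{m_L}$, and $c\,\ell^{-(d-\omega)}\le\overline{m_L^k}\le C\,\ell^{-(1-\omega)}$.

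The exponents of Ref. [4] are defined by $F_L\sim L^{\omega_c}$ at $J_c$, by $F_\infty\sim\epsilon^{-\kappa}$, and by the crossover length $\epsilon^{-\nu_{av}}$. Theorem 3 thus gives

$$\omega_c=\omega,\qquad\kappa=\frac{\omega}{1-\omega},\qquad\nu_{av}=\frac1{1-\omega}. \tag{13}$$

In $d=3$, the value $\omega\simeq0.24$ quoted in Ref. [4] gives $\kappa\simeq0.32$ and $\nu_{av}\simeq1.32$.

In the proof we take $L$ finite; $L=\infty$ follows by monotone convergence.

### A. Typical surface magnetization: upper bound on $F_L$

Work first at $J_c$. Let $E_t$ be the conditional average given the $t$ columns after $v$. For every $u$ at distance $t$ from $v$,

$$E_t[\ln\hat Z_n]\ \ge\ \ln Z(u,v)+\overline{\ln\hat Z_{n-t}} .$$

The left side is a martingale in $t$, so Doob's $L^2$ inequality gives

$$\|\ln\Lambda_n\|\le3C_0n^\omega. \tag{14}$$

Lemma 1 with $v$ in column $0$ gives $0\le-\ln m_L\le\ln\Lambda_L-\ln z_L+\frac12\ln(L+1)$ for even $L$. By monotonicity in $L$ and $J$,

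$$\|\ln m_L\|\le CL^\omega\qquad\text{for all }L\text{ and all }\epsilon\ge0. \tag{15}$$

For $\epsilon>0$, choose an even $n\asymp\xi$ with $\epsilon n\ge2C_0n^\omega$, and take $v=u-(n,0)$. Raising the coupling from $J_c$ adds $\epsilon n$ to $X$ and does not increase $\rho$. Hence $\mu\ge C_0n^\omega$ and $\overline{\rho^2}+\operatorname{Var}X\le Cn^{2\omega}$. Lemma 2 gives $F_L\le C\xi^\omega$. Together with Eq. (15), this proves $F_L\le C\ell^\omega$.

### B. Distribution of the logarithm of the surface magnetization

The right side of Eq. (11) is now at most $CL\ell^{\omega-1}$. Choose a large even $n\asymp r^{1/\omega}$ with $c_0n^\omega\ge2r$. If $n\le L$, Eq. (11) gives

$$\mathrm{Prob}(m_L\ge e^{-r})\le C\,(n/r)\,\ell^{\omega-1},$$

which is (b). If $n>L$, then $r\ge c\ell^\omega$ and (b) is trivial.

By (b), any median $\bar r$ of $-\ln m_L$ is at least $c\ell^\omega$. This completes (a).

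For (c), the upper bound is Eq. (15). For the lower bound, take an even $n\simeq\delta L$, with $v$ in column $L$ and $u=v+(n,0)$. By (H) and Eq. (14), for a large constant $A$ the event

$$\{\ln z_n\ge c_0n^\omega,\ \ \ln\Lambda_n\le An^\omega\}$$

has probability at least $c_0/2$. It is independent of $m(v)$.

Fix $\delta$ so small that $An^\omega+\frac12\ln n\le\bar r$ for large $L$. If this event occurs and $-\ln m(v)\le\bar r$, Lemma 1 gives $-\ln m(u)\le\bar r-c_0n^\omega+1$. Since $m_L$ is larger in law than $m(u)$,

$$\mathrm{Prob}(-\ln m_L\le\bar r-c_0n^\omega+1)\ge c_0/4 .$$

As $\mathrm{Prob}(-\ln m_L\ge\bar r)\ge\frac12$, we conclude that $\Delta_L\ge cL^\omega$.

### C. Moments of the surface magnetization

#### 1. Independence of the order

Fix $k>0$. By (H), there is an even $n$ with $\overline{z_n^k}>2$ at $J_c$. By monotone convergence, there is $\delta>0$ such that

$$\Psi=\frac{z_n}{\sqrt{1+\delta^2n\Lambda_n^2}},$$

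evaluated at $J_c$, satisfies $\overline{\Psi^k}\ge2$.

When $m(v)\le\delta$, Lemma 1 gives $m(v+(n,0))\ge\Psi\,m(v)$ for every $J\ge J_c$. The two factors are independent, so

$$\overline{m_L^k}\ \ge\ \overline{m_{L+n}^k}\ \ge\ 2\,\overline{m_L^k\,\mathbf 1_{m_L\le\delta}} .$$

Values below $\delta$ thus contribute at most half of the moment. For any $k'>0$, it follows that

$$\overline{m_L^k}\le2\,\mathrm{Prob}(m_L>\delta)\le2\delta^{-k'}\,\overline{m_L^{k'}} .$$

All moments are therefore comparable. Integrating (b) against $ke^{-kr}dr$ gives the upper bound in (d).

#### 2. Lower bound

Take $v$ in column $L$, and a large even $n\asymp\ell$ with $c_0n^\omega\ge4F_L$. Let $g$ solve the recursion (5) on the next $n$ columns, starting from $m(v)$ at $v$ and from zero elsewhere. Let $s_g$ be the corresponding argument of $f$. Then $s_g\le s$ and $s_g\le Z(\cdot,v)$.

Write $g=s_ge^{-\phi}$ with $\phi=\frac12\ln(1+s_g^2)\ge0$. Expanding over paths,

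$$1\ \ge\ g(v+(n,0))\ \ge\ z_n\,m(v)\,\exp\Big(-\sum_u\phi(u)\Big),$$

where $u$ runs over the at most $Cn^d$ sites reached from $v$. Markov's inequality gives $\ln m(v)\ge-2F_L$ with probability at least $\frac12$. By (H) and independence,

$$\mathrm{Prob}\Big(\sum_u\phi(u)\ge\tfrac12c_0n^\omega\Big)\ge\tfrac12c_0. \tag{16}$$

On the other hand $\phi\le s^q/q$, so that

$$\overline{\phi(u)}\le C\,\overline{m_L^q}. \tag{17}$$

Hence $n^d\,\overline{m_L^q}\ge cn^\omega$, which completes (d). ∎

## V. Exact results in dimension $d=2$

We now take $d=2$ and the Gamma distribution

$$\pi(h)=\frac{h^{\theta-1}e^{-h}}{\Gamma(\theta)},\qquad\theta>0 .$$

The linearized problem is then Seppäläinen's log-gamma polymer [14]. Let $\psi=\Gamma'/\Gamma$.

**Theorem 4.** The critical coupling is $J_c=e^{\psi(\theta/2)}$, and (H) holds with $\omega=1/3$. Hence

$$\omega_c=\tfrac13,\qquad\kappa=\tfrac12,\qquad\nu_{av}=\tfrac32 .$$

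For every $k>0$, for large $L$ and for small $\epsilon>0$,

$$cL^{-4/3}\le\overline{m_L^k}\Big|_{J_c}\le CL^{-2/3},\qquad c\,\epsilon^2\le\overline{m_\infty^k}\le C\epsilon. \tag{18}$$

### A. Linear polymer

Throughout this subsection $J=e^{\psi(\theta/2)}$. We need the following maximal estimate. Estimates of this type appear in Ref. [16], and we give a short martingale proof.

**Lemma 4.** Let $I$ be a set of at most $n^{2/3}$ consecutive sites of a column, and let

$$Y=\max_{v\in I}\ \max_{0\le x_u-x_v\le n}\Big[\ln Z(u,v)+c\,n^{-1/3}|y_u-y_v|\Big]\ge0 .$$

Then $\mathrm{Prob}(Y\ge rn^{1/3})\le Ce^{-cr}$ for all $r\ge0$.

*Proof.* We may assume that $n$ is large. Use coordinates $x=i+j$, $y=(i-j)/2$ centered at a site $v_0\in I$, and put $N=2n+2$.

Consider the quadrant $i,j\le N$, and replace the fields on its two edges by new independent Gamma variables. Their shape is $\alpha$ on the edge $j=N$ and $\theta-\beta$ on the edge $i=N$. Let $\mathcal Z_{\alpha,\beta}(u)$ be the partition function from the corner $(N,N)$ to $u$, with $w_u$ included and no weight at the corner. We use two known facts.

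- For $\alpha=\beta$, consider the ratios of $\mathcal Z$ between neighboring sites along a down-right path, each taken as the value farther from the corner over the nearer one. They are independent, with laws $J/\mathrm{Gamma}(\alpha)$ on $i$-bonds and $J/\mathrm{Gamma}(\theta-\alpha)$ on $j$-bonds [14, Theorem 3.3].
- For $\alpha,\beta\in(0,\theta)$, the Rains–Emrah–Janjigian–Seppäläinen identity [15] reads

$$\overline{\mathcal Z_{\alpha,\beta}(v_0)^{\alpha-\beta}}=\exp\Big(N\int_\beta^\alpha\big[2\psi(\tfrac\theta2)-\psi(t)-\psi(\theta-t)\big]dt\Big). \tag{19}$$

Set $\lambda=n^{-1/3}$, $\alpha=\frac\theta2\pm\lambda$, $U(u)=\mathcal Z_{\alpha,\alpha}(u)/w_u$, and

$$W=\max_{v\in I}\big[\ln U(v)-\overline{\ln U(v)}\big].$$

We have $U(v)\ge Z(u,v)U(u)$, and $U(u)$ is independent of the fields in the columns up to that of $u$. For $u$ at distance $t$ from $I$, the first fact therefore gives

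$$E_t[W]\ \ge\ \ln Z(u,v)+\overline{\ln U(u)}-\overline{\ln U(v)}=\ln Z(u,v)\pm2\lambda\psi'(\tfrac\theta2)(y_u-y_v)+O(n^{1/3}).$$

We apply Doob's inequality to the submartingale $\exp(\lambda E_t[W]/3)$, for each of the two signs. The lemma follows once we show $\overline{e^{\lambda W/3}}\le C$.

Now $W$ is at most the sum of three terms. By Hölder's inequality, it suffices to bound the exponential moment of order $\lambda$ of each.

The first term is $\max_I(\overline{\ln w}-\ln w_v)$. Its moment is at most $C\,(|I|\,\overline{w^{-1}})^\lambda\le C$.

The second term is the maximum over $I$ of the centered increment of $\ln\mathcal Z_{\alpha,\alpha}$ from $v_0$. By the first fact, this is the maximum of a centered random walk with at most $\lambda^{-2}$ steps on each side. The steps have exponential tails, so the moment is bounded.

The third term is $\ln\mathcal Z_{\alpha,\alpha}(v_0)$ minus its mean, which is $O(n^{1/3})$. As in Ref. [15], we split the paths according to the edge along which they start. Each part depends on one boundary parameter only, so

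$$\overline{\mathcal Z_{\alpha,\alpha}^\lambda}\le\overline{\mathcal Z_{\alpha,\alpha-\lambda}^\lambda}+\overline{\mathcal Z_{\alpha+\lambda,\alpha}^\lambda}.$$

The integrand in Eq. (19) is $O(\lambda^2)$ and $N\lambda^3=O(1)$, so the right side is bounded. ∎

Two further results on $z_n$ are available.

- For large $n$ and $r$, $\mathrm{Prob}(\ln z_n\le-rn^{1/3})\le\exp[-c\min(r^{3/2},rn^{1/3})]$ [16, Section 3.3.1].
- $n^{-1/3}\ln z_n$ converges in law to a positive multiple of a GUE Tracy–Widom variable [17].

Including or omitting the weight of the initial site does not affect these statements.

For even $n$ we have $z_n\le\hat Z_n\le(n+1)e^Y$, with $I=\{v\}$. For odd $n$ the lower bound becomes $\hat Z_n\ge w\,z_{n-1}$. Lemma 4 and the first result give the two norm bounds of (H) with $\omega=1/3$. In particular the free energy vanishes, so $J_c=e^{\psi(\theta/2)}$. The second result gives the last bound of (H).

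### B. Moments of the surface magnetization

Theorem 3 now gives all of Theorem 4 except the lower bounds in Eq. (18). For these we return to Eq. (16), where $n\asymp\ell$ and hence $\epsilon n\le Cn^{1/3}$.

By Lemma 4, there is a constant $A$ with the following property for large $n$. With probability at least $1-c_0/4$, we have $Z(u,v)\le1/n$ at all the sites with $|y_u-y_v|>An^{2/3}$.

Since $\phi(u)\le\frac12Z(u,v)^2$, these sites then contribute at most $1$ to $\sum_u\phi(u)$. So with probability at least $c_0/4$, the remaining $O(n^{5/3})$ sites contribute at least $cn^{1/3}$. Eq. (17) gives

$$n^{5/3}\,\overline{m_L^q}\ge cn^{1/3},\qquad\text{that is,}\qquad\overline{m_L^q}\ge c\,\ell^{-4/3}.$$

All moments are comparable, so Theorem 4 follows. ∎

In terms of the exponents $\overline{m_L}\sim L^{-x_s}$ and $\overline{m_\infty}\sim\epsilon^{\beta_s}$, Eq. (18) means $\frac23\le x_s\le\frac43$ and $1\le\beta_s\le2$. The estimates $x_s\simeq1.2$ and $\beta_s\simeq1.8$ of Ref. [4] lie in these intervals.

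### C. Limit distribution and finite-size scaling

This subsection alone uses Zhang's theorem [18] on convergence to the directed landscape $\mathcal L$ of Ref. [19]. It provides constants $c_1,c_2>0$, depending on $\theta$, such that at $J_c$

$$L^{-1/3}\ln Z\big((t'L,\,c_2a'L^{2/3}),\,(tL,\,c_2aL^{2/3})\big)\ \longrightarrow\ c_1\,\mathcal L(a,t;a',t'). \tag{20}$$

The convergence is in law, uniformly on compact subsets of $\{t<t'\}$. Ref. [18] measures time along a lattice axis. On compact sets this shifts the rescaled times by $O(L^{-1/3})$, which does not change the limit.

**Theorem 5.** Let $\epsilon=\tau L^{-2/3}$ with $\tau$ fixed. Then $-L^{-1/3}\ln m_L$ converges in law to

$$V_\tau=-\lim_{K\to\infty}\ \max_{|a_1|,\dots,|a_K|\le K}\ \min_{0\le j\le K}\Big[\frac{\tau j}K+c_1\sum_{i=1}^j\mathcal L\Big(a_i,1-\frac iK;\,a_{i-1},1-\frac{i-1}K\Big)\Big], \tag{21}$$

where $a_0=0$ and the limit exists in law. Moreover, $L^{-1/3}F_L\to G(\tau)\equiv\overline{V_\tau}$.

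*Proof.* Cut the slab into $K$ blocks whose lengths differ by at most one, and let $n=\lceil L/K\rceil$. A chain is a sequence of sites $u_0=(L,y_0),u_1,\dots,u_K$ on the successive block boundaries. Set $\Pi_j=\prod_{i\le j}Z(u_{i-1},u_i)$, with $\Pi_0=1$.

Let $Q$ be the maximum of $\min_j\ln\Pi_j$ over the chains that stay in the window $|y-y_0|\le c_2KL^{2/3}$. By Eq. (20), at fixed $K$ the variable $L^{-1/3}Q$ converges in law to the max–min in Eq. (21). We now compare $Q$ with $\ln m_L$.

*Upper bound.* Across one block,

$$m(u)\le(n+1)\max_v\min\big(1,\,Z(u,v)m(v)\big).$$

Iterating, we get $\ln m_L\le K\ln(n+1)+\max\min_j\ln\Pi_j$, where the maximum is over all chains.

A chain that is outside the window at step $j$ satisfies

$$\ln\Pi_j\le\ln Z(u_0,u_j)\le Y'+(|\tau|-cK)L^{1/3},\qquad\|Y'\|\le CL^{1/3}.$$

This is Lemma 4 after reflection of the $x$ axis. The reflection exchanges the omitted endpoint weight, at a cost $O(\ln L)$.

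By Eqs. (12) and (15), $\|\ln m_L\|\le(C+|\tau|)L^{1/3}$. So for large $L$, with probability $1-O(K^{-2})$, no such chain attains the maximum. In that case $\ln m_L\le Q+K\ln(n+1)$.

*Lower bound.* Iterating Lemma 1 along the chain that attains $Q$ gives

$$m_L^{-2}\le(L+1)\,\Lambda_*^2\,\max_j\Pi_j^{-2},$$

where $\Lambda_*$ is the maximum of $\Lambda_n(v)$ over the sites of the window on the block boundaries. These sites form $O(K^{8/3})$ intervals of length $n^{2/3}$. By Lemma 4 and a union bound, with probability $1-O(1/K)$,

$$\ln\Lambda_*\le Cn^{1/3}\ln K+|\epsilon|n\simeq L^{1/3}\big(CK^{-1/3}\ln K+|\tau|/K\big).$$

*Conclusion.* The two bounds show that $L^{-1/3}(\ln m_L-Q)\to0$ in probability, when $L\to\infty$ and then $K\to\infty$. The laws of $L^{-1/3}\ln m_L$ therefore form a Cauchy sequence in the Lévy metric, and the max–min variables converge to the same limit. The bound on $\|\ln m_L\|$ gives convergence of the mean. ∎

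This establishes the finite-size scaling form proposed in Ref. [4]. Theorem 3(a) gives $G(\tau)\asymp\tau^{-1/2}$ as $\tau\to+\infty$. Section III.A and Eq. (15) give $G(\tau)=|\tau|+O(1)$ as $\tau\to-\infty$.

At criticality, the law of $V_0$ depends on $\theta$ only through the scale $c_1$, and it is not concentrated at one point (Section IV.B). By Theorem 3(b),

$$\mathrm{Prob}(V_0\le\delta)\le C\delta^2 .$$

Thus $V_0>0$ almost surely. If its density behaves as $V^a$ near the origin, then $a\ge1$, whereas $a=0$ in $d=1$.

## VI. Conclusion

The results separate what the non-linear transfer approach says about the quantum model from what it says about itself.

(i) It is a rigorous lower bound on the quantum surface magnetization, and it is exact in $d=1$. For $d\ge2$ it is not sharp: just below $J_c$, it predicts exponential decay while the quantum model is ordered. Its exponents therefore cannot be assumed to be those of Eq. (1). Indeed, the Strong Disorder renormalization estimate $x_s=1.60(2)$ in $d=2$ [3] exceeds the bound $4/3$ proved here for the recursion.

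(ii) The recursion itself has an Infinite Disorder critical point. For Gamma fields in $d=2$ this is now a theorem, with exact values of $J_c$, $\omega_c$, $\kappa$, $\nu_{typ}$ and $\nu_{av}$, and with the limit law of Eq. (21). For log-normal fields and in $d=3$, Theorems 1 and 2 hold unconditionally, while Theorem 3 depends on (H), which is unproved in those cases.

We have bounded the exponents $x_s$, $\beta_s$ and $a$, but we have not proved that they exist or found their values.
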